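\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\pol}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title[Jacobian Newton polygons of Thom--Sebastiani sums]{Multiplicities of sums of ideals \\ and the Jacobian Newton polygons \\ of Thom--Sebastiani sums}
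\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Marcos Sebastiani and Ren\'e Thom studied the sum
\[
(f\oplus f')(z,z')=f(z)+f'(z')
\]
of two holomorphic germs in separate variables, each with an isolated critical point at the origin \cite{ST}. They found that its monodromy is the tensor product of the two monodromies, so that Milnor numbers multiply. Invariants defined by general linear sections are harder to follow through this operation, because a general linear subspace mixes the two sets of variables.

Let $f:(\CC^n,0)\to(\CC,0)$ have an isolated critical point. In general linear coordinates, the equations $\partial f/\partial z_2=\cdots=\partial f/\partial z_n=0$ define the \emph{polar curve} of $f$. Write $m_q$ for the multiplicity of its $q$-th branch, and $e_q+m_q$ for the order of $f$ along that branch. Teissier's \emph{Jacobian Newton polygon} \cite{Teissier77,Teissier78} is the Minkowski sum
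\[
\nu(f)=\sum_q \pol{e_q}{m_q},
\]
where $\pol{\ell}{m}$ is the Newton polygon with vertices $(\ell,0)$ and $(0,m)$. Let $\nu^k(f)$ and $\mu^{(k)}(f)$ be the Jacobian Newton polygon and the Milnor number of the restriction of $f$ to a general $k$-plane through the origin, and put
\[
\nu^*(f)=\big(\nu^1(f),\ldots,\nu^n(f)\big), \qquad \mu^*(f)=\big(\mu^{(0)}(f),\ldots,\mu^{(n)}(f)\big),
\]
with $\mu^{(0)}(f)=1$. The polygon $\nu^k(f)$ has length $\mu^{(k)}(f)$ and height $\mu^{(k-1)}(f)$. Thus $\nu^*$ refines the sequence $\mu^*$ that governs Whitney equisingularity.

In his Kyoto lecture of 1978, Teissier asked three consecutive questions about these polygons \cite[\S 2, item 8]{Teissier78}. The first proposes a lower bound for the Arnold exponent. It became known as Teissier's conjecture and was proved by Dirks and Musta\c t\u a \cite{DM}. The second has a negative answer for an elementary reason, recorded in Example \ref{arnold}. This paper is about the third.

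\begin{question}[Teissier]\label{Q1}
Can the sequence $\nu^*(f\oplus f')$ be computed from $\nu^*(f)$ and $\nu^*(f')$?
\end{question}

The last member $\nu(f\oplus f')$ of the sequence was treated by Teissier \cite{Teissier77}; see Remark \ref{top}. We compute all the members. Write $\nu^k(f)=\sum_q\pol{e_{k,q}}{m_{k,q}}$ and $x_+=\max(x,0)$, and define
\[
\Phi_f(t)=t^n-\sum_{k=1}^n t^{n-k}\sum_q \big(m_{k,q}\,t-e_{k,q}\big)_+ \qquad \text{for $t>0$}.
\]

\begin{theorem}\label{intro}
The piecewise polynomial function $\Phi_f$ determines $\nu^*(f)$, and
\[
\Phi_{f\oplus f'}=\Phi_f\cdot\Phi_{f'}.
\]
In particular, $\nu^*(f\oplus f')$ and $\mu^*(f\oplus f')$ are determined by $\nu^*(f)$ and $\nu^*(f')$.
\end{theorem}

Theorem \ref{TS} writes out the resulting formula edge by edge. The sequences $\mu^*(f)$ and $\mu^*(f')$ alone do not determine $\mu^*(f\oplus f')$. In fact Theorem \ref{converse} shows that none of the information in $\nu^*$ can be discarded: two germs have the same $\nu^*$ exactly when their sums with every third germ have the same $\mu^*$.

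The reason behind Theorem \ref{intro} is that $\Phi_f(t)$ is the multiplicity of $J_f+\m^t$, where $J_f$ is the Jacobian ideal and $\m$ is the maximal ideal. This description involves no linear section, and so it is compatible with the separation of variables. We establish it for any two $\m$-primary ideals $I$ and $J$ of a local ring. Teissier attached a polygon $\cN(I,J)$ to such a pair, with $\cN(J_f,\m)=\nu(f)$. In this generality the existence of a polygon of a general section is itself a problem, which he posed in 2012 \cite[\S 1.1]{Teissier12}.

\begin{question}[Teissier]\label{Q2}
Let $R$ be an excellent, equicharacteristic, normal Cohen--Macaulay local ring, and let $I$ and $J$ be $\m$-primary ideals. Is the Newton polygon of the images of $I$ and $J$ in $R/(g_1,\ldots,g_s)$ the same for all sufficiently general $g_1,\ldots,g_s\in J$?
\end{question}

For the pair $(J_f,\m)$, Teissier deduced a positive answer from the Whitney equisingularity of general sections. Hickel \cite{Hickel} treated the largest inclination of the polygon, a \L ojasiewicz exponent, when $J=\m$ and $R$ is regular of equal characteristic zero. The polygons of linear sections of an ideal of $\CC\{z_1,\ldots,z_n\}$ also appear in the recent preprint \cite{Masses}, in connection with Monge--Amp\`ere masses. Theorem \ref{sections} answers Question \ref{Q2} affirmatively in every Noetherian local ring with infinite residue field.

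Theorem \ref{realize} then determines, up to a common multiple, which sequences of polygons arise from a pair of ideals: consecutive polygons must interlace, and there is no other condition. It follows that $\nu^*(f)$ is always a convex combination of sequences of diagonal type, and this gives a closed formula for $\mu^*(f\oplus f')$. The realizing germs are in general reducible. Smooth germs obey further restrictions (Proposition \ref{first}), and we do not determine which sequences come from Jacobian ideals.

The proofs use the theory of mixed multiplicities of Risler, Teissier and Rees \cite{Rees,Teissier73}, and their interpretation as intersection numbers, which goes back to Ramanujam \cite{Ramanujam}. The product rule for the multiplicity of a sum of ideals in separate variables is classical. For a related multiplicative invariant of homogeneous ideals, see Aluffi's Segre zeta function \cite{Aluffi}. The new ingredient is Theorem \ref{formula}, which recovers the polygons of the sections of all dimensions from the single function $e(I+J^t)$.

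\section{Preliminaries}

Throughout, $(R,\m)$ is a Noetherian local ring of dimension $d\ge 1$ with infinite residue field $\kappa$, and \emph{primary} means $\m$-primary. A statement holds for \emph{general} $x_1\in\fa_1,\ldots,x_s\in\fa_s$ if it holds whenever the image of $(x_1,\ldots,x_s)$ lies in a suitable nonempty Zariski-open subset of $\prod_i\fa_i/\m\fa_i$.

\subsection{Mixed multiplicities and intersection numbers}

Our reference is \cite[Chapters 11 and 17]{HS}. The mixed multiplicity $e(\fa_1,\ldots,\fa_d)$ of primary ideals is symmetric, is additive in each entry with respect to products of ideals, and depends only on the integral closures of the entries. When all entries equal $\fa$, it is the Samuel multiplicity $e(\fa)$. We write $\fa^{[k]}$ for an entry repeated $k$ times.

Elements $x_i\in\fa_i$ form a \emph{joint reduction} of $\fa_1,\ldots,\fa_d$ if $\sum_i x_i\prod_{j\ne i}\fa_j$ is a reduction of $\fa_1\cdots\fa_d$. Let $B$ be the blowup of this product. The condition says that the sections $x_i$ of the globally generated line bundles $\fa_i\cO_B$ have no common zero on the closed fiber of $B$. That fiber is projective of dimension less than $d$, so general elements form a joint reduction. We use the following result \cite{Rees}, \cite[Theorem 17.4.9]{HS}.

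\begin{theorem}[Rees]\label{Rees}
If $x_1,\ldots,x_d$ is a joint reduction of primary ideals $\fa_1,\ldots,\fa_d$, then $e(\fa_1,\ldots,\fa_d)$ is the Samuel multiplicity of the parameter ideal $(x_1,\ldots,x_d)$.
\end{theorem}

Let $\fp$ run over the primes of the completion $\widehat R$ with $\dim\widehat R/\fp=d$. The \emph{model} of a finite collection of primary ideals is the disjoint union $Y$, over these $\fp$, of the normalized blowups of $\operatorname{Spec}\widehat R/\fp$ along the product of the ideals. Each ideal $\fa$ of the collection gives a globally generated line bundle $\fa\cO_Y$. Each irreducible component $E$ of the closed fiber is a prime divisor of $Y$, projective of dimension $d-1$ over $\kappa$. Let $v_E(\fa)>0$ be the order of $\fa\cO_Y$ along $E$. If $E$ lies over $\widehat R/\fp$, put
\[
(\fa_1,\ldots,\fa_{d-1})_E=\operatorname{length}(\widehat R_\fp)\int_E c_1(\fa_1\cO_Y)\cdots c_1(\fa_{d-1}\cO_Y)\ \ge\ 0.
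\]
The intersection formula for mixed multiplicities reads
\begin{equation}\label{intersection}
e(\fa_1,\ldots,\fa_d)=\sum_E(\fa_1,\ldots,\fa_{d-1})_E\; v_E(\fa_d).
\end{equation}
See \cite{KT,Ramanujam}, or \cite[Section 1.6.B]{Lazarsfeld} for the geometric case.

Let $I$ and $J$ be primary and let $t=\alpha/\beta$ with $\alpha,\beta$ positive integers. The symbol
\[
K_t=I+J^t
\]
stands for a formal $\beta$-th root of $I^\beta+J^\alpha$. That is, an entry $K_t$ in any of the quantities above is to be replaced by $I^\beta+J^\alpha$, and the result divided by $\beta$ once for each such entry. The outcome depends only on $t$, since $(I^\beta+J^\alpha)^c$ and $I^{c\beta}+J^{c\alpha}$ have the same integral closure. For instance,
\[
e(K_t)=\beta^{-d}e(I^\beta+J^\alpha), \qquad v_E(K_t)=\min\big(v_E(I),\,t\,v_E(J)\big).
\]

\subsection{Newton polygons of pairs of ideals}

A \emph{Newton polygon} is a finite Minkowski sum $\sum_q\pol{\ell_q}{m_q}$ with $\ell_q,m_q$ positive integers. Its \emph{length} is $\sum_q \ell_q$, its \emph{height} is $\sum_q m_q$, and its \emph{inclinations} are the ratios $\ell_q/m_q$. The polygon is determined by its \emph{edge heights}
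\[
h(\rho)=\sum_{\ell_q/m_q=\rho}m_q .
\]
The edge of inclination $\rho$ has length $\rho\,h(\rho)$.

\begin{definition}\label{polygons}
For primary ideals $I,J$ and $1\le k\le d$, let
\[
\cN_k(I,J)=\sum_E\big(I^{[k-1]},J^{[d-k]}\big)_E\;\pol{v_E(I)}{v_E(J)},
\]
and let $h_k(\rho)$ be its edge heights. Put $\cN(I,J)=\cN_d(I,J)$.
\end{definition}

The sum may be taken on the model of any collection containing $I$ and $J$. Indeed, on passing to a larger collection, the projection formula shows that strict transforms keep their coefficients and that the new divisors get the coefficient zero. By \eqref{intersection}, the polygon $\cN_k(I,J)$ has length $e(I^{[k]},J^{[d-k]})$ and height $e(I^{[k-1]},J^{[d-k+1]})$. Moreover, for rational $t>0$,
\begin{equation}\label{support}
s_k(t):=\sum_\rho h_k(\rho)\min(\rho,t)=e\big(I^{[k-1]},J^{[d-k]},K_t\big).
\end{equation}
The function $s_k$ is concave and nondecreasing on $[0,\infty)$, and its slope drops by $h_k(\rho)$ at $\rho$. Hence it determines the polygon, which therefore depends only on the integral closures of $I$ and $J$.

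\begin{remark}\label{compare}
Teissier defines $\cN(I,J)$ by the same sum, taken on the normalized blowup of $I$ in a reduced equidimensional analytic germ or excellent local ring \cite[\S 1]{Teissier12}. Formula \eqref{intersection}, and with it \eqref{support}, holds there without passing to the completion. So the two definitions agree. Definition \ref{polygons} also covers nonreduced rings, whose components are counted with multiplicity.
\end{remark}

The link with singularities is the following; see \cite{Teissier73,Teissier77} and the summary in \cite[\S 1]{Teissier12}.

\begin{theorem}[Teissier]\label{Teissier}
If $f\in\CC\{z_1,\ldots,z_n\}$ has an isolated critical point at the origin, then
\[
\nu(f)=\cN(J_f,\m) \qquad\text{and}\qquad \mu^{(k)}(f)=e\big(J_f^{[k]},\m^{[n-k]}\big) \quad\text{for $0\le k\le n$}.
\]
\end{theorem}

\section{The main results}

\subsection{Newton polygons of general sections}

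The first theorem answers Question \ref{Q2}.

\begin{theorem}\label{sections}
Let $I$ and $J$ be primary ideals of $R$, and let $1\le k\le d$. For general $g_1,\ldots,g_{d-k}\in J$, the ring $\overline R=R/(g_1,\ldots,g_{d-k})$ has dimension $k$, and
\[
\cN(I\overline R,J\overline R)=\cN_k(I,J).
\]
\end{theorem}

\begin{corollary}\label{jacobian}
If $f$ has an isolated critical point, then $\nu^k(f)=\cN_k(J_f,\m)$ for all $k$.
\end{corollary}

\begin{proof}
Let $L$ be a general $k$-plane. By Theorems \ref{Teissier} and \ref{sections}, the ideal $J_f\cO_L$ has multiplicity $\mu^{(k)}(f)$. It contains the Jacobian ideal of $f|_L$, which has the same multiplicity. Nested primary ideals of equal multiplicity in a regular local ring have the same integral closure \cite[Theorem 11.3.1]{HS}. Hence $\nu(f|_L)=\cN(J_f\cO_L,\m\cO_L)=\cN_k(J_f,\m)$.
\end{proof}

We collect the edges of inclination $\rho$ of all $d$ polygons into one polynomial,
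\[
H_\rho(x)=\sum_{k=1}^d h_k(\rho)\,x^{d-k}.
\]

\begin{theorem}\label{formula}
For primary ideals $I,J$ and every rational $t>0$,
\[
e(I+J^t)=e(J)\,t^d-\sum_\rho\,(t-\rho)_+\,H_\rho(t).
\]
\end{theorem}

Write $\Phi_{I,J}(t)$ for the right-hand side, viewed as a function of real $t>0$. By Corollary \ref{jacobian}, $\Phi_{J_f,\m}$ is the function $\Phi_f$ of the introduction. Let $P_\rho^-$ and $P_\rho^+$ be the polynomials that agree with $\Phi_{I,J}$ immediately to the left and to the right of $\rho$. Then
\begin{equation}\label{jump}
H_\rho(x)=\frac{P_\rho^-(x)-P_\rho^+(x)}{x-\rho}.
\end{equation}
So all the edge heights $h_k(\rho)$ can be read off from $\Phi_{I,J}$, and they depend on it linearly. We write $P_\rho^\pm(x)=\sum_{k=0}^d\lambda_k^\pm(\rho)\,x^{d-k}$. Setting $h_0=h_{d+1}=0$, we have
\begin{equation}\label{lambda}
\lambda_0^+(\rho)=e(J)-\sum_{r\le\rho}h_1(r), \qquad
\lambda_k^+(\rho)=\sum_{r\le\rho}\big(r\,h_k(r)-h_{k+1}(r)\big) \quad (1\le k\le d),
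\end{equation}
and $\lambda_k^-(\rho)$ is given by the same expressions with $r<\rho$.

\begin{example}\label{diagonal}
Let $a=(a_1\le\cdots\le a_d)$ be positive rational numbers, and put
\[
\Phi_a(t)=\prod_{i=1}^d\min(a_i,t).
\]
Replacing the factors of $t^d$ one at a time gives
\[
\Phi_a(t)=t^d-\sum_{k=1}^d t^{d-k}\,a_1\cdots a_{k-1}\,(t-a_k)_+ .
\]
Choose a positive integer $N$ for which all $Na_i$ are integers. In $\CC\{z_1,\ldots,z_d\}$, take $I=(z_1^{Na_1},\ldots,z_d^{Na_d})$ and $J=(z_1^N,\ldots,z_d^N)$. Then $I^\beta+J^\alpha$ has the same integral closure as the ideal generated by the $z_i^{N\min(\beta a_i,\alpha)}$, so $\Phi_{I,J}=N^d\Phi_a$. Thus $\cN_k(I,J)$ has a single edge, of inclination $a_k$ and height $N^da_1\cdots a_{k-1}$.
\end{example}

\subsection{Thom--Sebastiani sums}

Let $R$ and $R'$ be complete local $\kappa$-algebras with residue field $\kappa$, of dimensions $d$ and $d'$, with primary ideals $I,J\subset R$ and $I',J'\subset R'$. In the completed tensor product $R''=R\,\widehat\otimes_\kappa R'$, put
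\[
I''=IR''+I'R'', \qquad J''=JR''+J'R''.
\]
The invariants of the second and third pairs are marked with one and two primes. Terms whose indices are out of range are zero.

\begin{theorem}\label{TS}
We have $\Phi_{I'',J''}=\Phi_{I,J}\cdot\Phi_{I',J'}$. Equivalently, $e(J'')=e(J)e(J')$ and the edge heights of $\cN_k(I'',J'')$ are
\begin{equation}\label{convolution}
h_k''(\rho)=\sum_{i+j=k}\Big(h_i(\rho)\,\lambda_j'^{\,-}(\rho)+\lambda_i^+(\rho)\,h_j'(\rho)\Big), \qquad 1\le k\le d+d'.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{intro}]
The first assertion is \eqref{jump}. The Jacobian ideal of $f\oplus f'$ is generated by $J_f$ and $J_{f'}$, the maximal ideal is generated by the two maximal ideals, and completion changes none of the polygons. Now apply Corollary \ref{jacobian} and Theorem \ref{TS}.
\end{proof}

Since $\Phi_{f'}$ is positive, we also obtain a cancellation law: $\nu^*(f\oplus f')$ and $\nu^*(f')$ together determine $\nu^*(f)$.

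\begin{remark}\label{top}
For $k=d+d'$, only the term with $i=d$ and $j=d'$ occurs in \eqref{convolution}. For Jacobian polygons it says
\[
\nu(f\oplus f')=\sum_{q,q'}\pol{e_q\,e'_{q'}}{\min(e_q\,m'_{q'},\,e'_{q'}\,m_q)}.
\]
This case goes back to Teissier \cite{Teissier77}. It includes his description of the Milnor number of a general hyperplane section of $f\oplus f$ as twice the area under $\nu(f)$.
\end{remark}

\begin{example}\label{cusps}
For $a,b\ge5$, let $T_{a,b}=z_1^2z_2^2+z_1^a+z_2^b$. Its general polar curve has three smooth branches, along which $T_{a,b}$ has orders $4$, $a$ and $b$. Hence
\[
\nu^1(T_{a,b})=\pol{3}{1}, \qquad \nu^2(T_{a,b})=\pol{3}{1}+\pol{a-1}{1}+\pol{b-1}{1}.
\]
Take $f=T_{5,7}$. On the four intervals cut out by $3,4,6$, the function $\Phi_f$ equals $t^2$, $2t+3$, $t+7$ and $13$. Squaring and applying \eqref{jump}, we find for $f\oplus f$ that
\[
H_3=x^3+3x^2+5x+3, \qquad H_4=3x+10, \qquad H_6=x+20.
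\]
So $\nu^*(f\oplus f)$ is the sequence
\[
\pol{3}{1}, \qquad \pol{9}{3}, \qquad \pol{15}{5}+\pol{12}{3}+\pol{6}{1}, \qquad \pol{9}{3}+\pol{40}{10}+\pol{120}{20},
\]
and $\mu^*(f\oplus f)=(1,3,9,33,169)$. The same computation for $f'=T_{6,6}$ gives $\mu^*(f'\oplus f')=(1,3,9,35,169)$, although $\mu^*(f)=\mu^*(f')=(1,3,13)$.
\end{example}

Every difference between two sequences of polygons shows up in the Milnor numbers of sums.

\begin{theorem}\label{converse}
Let $f$ and $f'$ be germs in $n$ variables with isolated critical points. The following are equivalent.
\begin{enumerate}
\item $\nu^*(f)=\nu^*(f')$.
\item $\mu^*(f\oplus g)=\mu^*(f'\oplus g)$ for every germ $g$ with an isolated critical point.
\item $\mu^*(f\oplus f)=\mu^*(f\oplus f')=\mu^*(f'\oplus f')$.
\end{enumerate}
\end{theorem}

\begin{example}\label{arnold}
Let $\sigma$ denote the Arnold exponent. The second of Teissier's three questions asks whether $\sigma(f)-\sigma(f|_L)$, for a general hyperplane $L$, is a function of $\nu(f)$. Two familiar plane curves show that it is not. The general polar curve of $f=z_1^3z_2+z_2^5$ consists of a smooth branch and a cusp, along which $f$ has orders $4$ and $10$. Therefore
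\[
\nu(f)=\pol{3}{1}+\pol{8}{2}=\nu(T_{5,5}).
\]
Both germs have exponent $1/4$ on a general line. However, $\sigma(f)$ is the sum $4/15+1/5=7/15$ of the weights of $f$, while the Newton diagram of $T_{5,5}$ gives $\sigma(T_{5,5})=1/2$. See \cite{AGV} for these two rules.
\end{example}

\subsection{Realizable sequences of polygons}

Call a sequence of Newton polygons $\cN_1,\ldots,\cN_d$ \emph{realizable} if it equals $\cN_1(I,J),\ldots,\cN_d(I,J)$ for two primary ideals in some local ring of dimension $d$.

\begin{theorem}\label{realize}
Let $\cN_1,\ldots,\cN_d$ be nonzero Newton polygons with edge heights $h_1,\ldots,h_d$. Then $M\cN_1,\ldots,M\cN_d$ is realizable for some positive integer $M$ if and only if, for $1\le k<d$,
\begin{equation}\label{interlace}
\sum_{\rho\le t}h_{k+1}(\rho)\le\sum_{\rho\le t}\rho\,h_k(\rho) \quad\text{for all $t>0$, with equality for large $t$.}
\end{equation}
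In this case a multiple is realized on a reduced equidimensional complex analytic germ.
\end{theorem}

The proof writes a solution of \eqref{interlace} as a positive combination of the sequences of Example \ref{diagonal}, with explicit coefficients. This gives a second form of the answer to Question \ref{Q1}.

\begin{corollary}\label{mixture}
For every $f$ with an isolated critical point there are positive rational numbers $c(a)$ with sum $1$, indexed by finitely many tuples $a=(a_1\le\cdots\le a_n)$, such that
\[
\Phi_f=\sum_a c(a)\,\Phi_a .
\]
If likewise $\Phi_{f'}=\sum_{a'}c'(a')\Phi_{a'}$, then
\[
\mu^{(k)}(f\oplus f')=\sum_{a,a'}c(a)\,c'(a')\,\Pi_k(a,a'),
\]
where $\Pi_k(a,a')$ is the product of the $k$ smallest entries of the concatenation of $a$ and $a'$.
\end{corollary}

\begin{proof}
The decomposition is provided by Theorem \ref{realize} and Lemma \ref{decompose} below. Its coefficients sum to the height of $\nu^1(f)$, which is $1$. The product $\Phi_a\Phi_{a'}$ is the function $\Phi_b$ of the sorted concatenation $b$. By \eqref{jump}, the length of the $k$-th polygon is a linear functional of $\Phi$, and by Example \ref{diagonal} its value on $\Phi_b$ is $b_1\cdots b_k$.
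\end{proof}

\begin{example}
For $f=T_{5,7}$ we have $\Phi_f=\frac13\big(\Phi_{(3,3)}+\Phi_{(3,4)}+\Phi_{(3,6)}\big)$. Applying the corollary to a sum of three copies gives
\[
\mu^*(f\oplus f\oplus f)=(1,\,3,\,9,\,27,\,91,\,397,\,2197).
\]
\end{example}

On a smooth germ, \eqref{interlace} is not the only restriction. Recall that the $i$-th \emph{projective degree} of a rational map from $\mathbb{P}^{n-1}$ to a projective space is the intersection number of its graph with $i$ hyperplanes from the target and $n-1-i$ hyperplanes from the source. These numbers form a log-concave sequence with no internal zeros, by Huh's form of the Khovanskii--Teissier inequalities \cite[Theorem 21 and Corollary 22]{Huh}.

\begin{proposition}\label{first}
Let $I\subset\CC\{z_1,\ldots,z_n\}$ be a primary ideal of order $r$, and let $J=\m$. Then $h_k(r)$ is the $(k-1)$-th projective degree of the rational map defined by the initial forms of degree $r$ of the elements of $I$. In particular, $h_1(r),\ldots,h_n(r)$ is log-concave with no internal zeros.
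\end{proposition}

\begin{proof}
On the blowup $B$ of $\m$, write $I\cO_B=\m^r\mathcal{I}$. The model $Y$ of $I$ and $\m$ is the normalized blowup of $\mathcal{I}$, and $Y\to B$ is an isomorphism away from the zero set of $\mathcal I$. A divisor $E$ has $v_E(I)=r\,v_E(\m)$ exactly when $v_E(\mathcal I)=0$. The only such $E$ is the strict transform of the exceptional divisor $\mathbb{P}^{n-1}\subset B$. On this $E$, the line bundle $\m\cO_Y$ defines the birational morphism to $\mathbb{P}^{n-1}$, and $I\cO_Y$ defines its composition with the rational map. So $(I^{[k-1]},\m^{[n-k]})_E$ is the stated projective degree, and $v_E(\m)=1$.
\end{proof}

For $I=J_f$, these edge heights are the Milnor numbers, in the sense of \cite{Huh}, of the projective hypersurface defined by the initial form of $f$.

\begin{example}
The sequence
\[
\pol{2}{1}, \qquad \pol{2}{1}+\pol{3}{1}, \qquad \pol{4}{2}+\pol{9}{3}
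\]
satisfies \eqref{interlace}. Its edges of inclination $2$ have heights $1,1,2$, which is not log-concave. So it does not come from a pair $(I,\m)$ in $\CC\{z_1,z_2,z_3\}$.
\end{example}

\section{Newton polygons of general sections}

\subsection{Proof of Theorem \ref{sections}}

The next lemma is the Risler--Teissier restriction formula for mixed multiplicities \cite{Teissier73}. We include a proof because we want a single open condition on the whole tuple of equations.

\begin{lemma}\label{restrict}
Let $\fa_1,\ldots,\fa_k,J$ be primary, where $1\le k\le d$, and put $s=d-k$. For general $\bg=(g_1,\ldots,g_s)$ in $J$, the ring $\overline R=R/(\bg)$ has dimension $k$, and
\[
e(\fa_1\overline R,\ldots,\fa_k\overline R)=e\big(\fa_1,\ldots,\fa_k,J^{[s]}\big).
\]
\end{lemma}

\begin{proof}
We may assume that $R$ is complete. Let $Z\subset\operatorname{Spec}R$ be the union of the non-Cohen--Macaulay locus and the components of dimension less than $d$. It is closed, of dimension at most $d-1$. A general $\bg$ has the following two properties.
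\begin{enumerate}
\item[(i)] For general $x_i\in\fa_i$, the tuple $(\bx,\bg)=(x_1,\ldots,x_k,g_1,\ldots,g_s)$ is a joint reduction of $\fa_1,\ldots,\fa_k,J^{[s]}$.
\item[(ii)] $\dim\big(Z\cap V(\bg)\big)<k$.
\end{enumerate}
Property (i) holds because joint reductions form a nonempty open set. For (ii), note that $\dim Z$ general elements of $J$ form a system of parameters on $Z$. So the dimension in question is at most $\max(\dim Z-s,0)\le k-1$.

By (i), $\bg$ is part of a system of parameters of $R$, and hence $\dim\overline R=k$. Let $\fq$ be a prime containing $\bg$ with $\dim R/\fq=k$. By (ii), $\fq\notin Z$. As $R$ is catenary, $R_\fq$ is then Cohen--Macaulay of dimension $s$, and $\bg$ is a regular sequence in it. Thus the Koszul homology modules $\mathrm{H}_i(\bg;R)$ have dimension less than $k$ for $i>0$.

Choose $\bx$ as in (i), and general enough to be also a joint reduction of the ideals $\fa_i\overline R$. By Serre's theorem \cite[Chapter IV]{Serre}, the Koszul Euler characteristic $\chi$ of $j$ elements generating an ideal of finite colength on a module is the multiplicity if the module has dimension $j$, and is zero if it has smaller dimension. Therefore
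\[
e\big((\bx,\bg)R\big)=\chi(\bx,\bg;R)=\sum_i(-1)^i\chi\big(\bx;\mathrm{H}_i(\bg;R)\big)=\chi(\bx;\overline R)=e\big(\bx\overline R\big).
\]
Theorem \ref{Rees} identifies the two ends with the mixed multiplicities in the statement.
\end{proof}

The open set in Lemma \ref{restrict} depends on the ideals, and \eqref{support} involves infinitely many ideals. Concavity reduces us to finitely many.

\begin{proof}[Proof of Theorem \ref{sections}]
Let $\rho_1<\cdots<\rho_p$ be the inclinations of $\cN_k(I,J)$, and put $\rho_0=0$. Let $T$ consist of $\rho_1,\ldots,\rho_p$, one rational point in each open interval $(\rho_{i-1},\rho_i)$, and one rational point greater than $\rho_p$. Choose $\bg$ so that Lemma \ref{restrict} applies to the entries $I^{[k-1]},K_t$ for every $t\in T$. Let $\overline s$ be the function \eqref{support} of the polygon $\cN(I\overline R,J\overline R)$. Then
\[
\overline s(t)=s_k(t) \qquad\text{for $t\in T\cup\{0\}$}.
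\]

On $[\rho_{i-1},\rho_i]$ the function $s_k$ is affine, so $\overline s-s_k$ is concave. It vanishes at both endpoints and at an interior point, hence on the whole interval. On $[\rho_p,\infty)$ the function $s_k$ is constant. The function $\overline s$ is concave and nondecreasing, and it takes this constant value at $\rho_p$ and at a later point, so it is constant there too. Hence $\overline s=s_k$ everywhere, and the two polygons are equal.
\end{proof}

\subsection{Proof of Theorem \ref{formula}}

Fix $t=\alpha/\beta$, put $\fc=I^\beta+J^\alpha$, and let $Y$ be the model of $I$, $J$ and $\fc$.

\begin{lemma}\label{local}
Let $E$ be a component of the closed fiber of $Y$.
\begin{enumerate}
\item If $v_E(I)<t\,v_E(J)$, then $(K_t,\ldots)_E=(I,\ldots)_E$.
\item If $v_E(I)>t\,v_E(J)$, then $(K_t,\ldots)_E=t\,(J,\ldots)_E$.
\end{enumerate}
Here the dots stand for any $d-2$ entries chosen from $I$, $J$ and $K_t$, the same on both sides.
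\end{lemma}

\begin{proof}
The three ideals are invertible on $Y$. Locally we can therefore write $I^\beta\cO_Y=x\,\fc\cO_Y$ and $J^\alpha\cO_Y=y\,\fc\cO_Y$, and the functions $x$ and $y$ generate the unit ideal. In the first case $y$ vanishes on $E$, so $x$ is a unit at every point of $E$. Thus $\fc\cO_Y=I^\beta\cO_Y$ in a neighborhood of $E$, and the two line bundles have the same restriction to $E$. In the second case, for the same reason, $\fc\cO_Y=J^\alpha\cO_Y$ in a neighborhood of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
For $0\le k\le d$, let $u_k=e\big(K_t^{[k]},J^{[d-k]}\big)$. Compute $u_{k-1}$ by \eqref{intersection} with $J$ as the last entry, and $u_k$ with $K_t$ as the last entry. This gives
\begin{align*}
t\,u_{k-1}-u_k
&=\sum_E\big(K_t^{[k-1]},J^{[d-k]}\big)_E\,\big(t\,v_E(J)-v_E(K_t)\big)\\
&=\sum_E\big(K_t^{[k-1]},J^{[d-k]}\big)_E\,\big(t\,v_E(J)-v_E(I)\big)_+ .
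\end{align*}
Only the divisors with $v_E(I)<t\,v_E(J)$ contribute. On these, Lemma \ref{local} allows us to replace every entry $K_t$ by $I$. By Definition \ref{polygons},
\[
t\,u_{k-1}-u_k=\sum_\rho h_k(\rho)\,(t-\rho)_+ .
\]
Multiply by $t^{d-k}$ and sum over $k=1,\ldots,d$. The left side telescopes to
\[
t^du_0-u_d=e(J)\,t^d-e(K_t),
\]
and the right side is $\sum_\rho(t-\rho)_+H_\rho(t)$.
\end{proof}

\section{Thom--Sebastiani sums}

\subsection{Proof of Theorem \ref{TS}}

We recall the classical product rule.

\begin{lemma}\label{product}
If $\fc\subset R$ and $\fc'\subset R'$ are primary, then $\fc''=\fc R''+\fc'R''$ has multiplicity $e(\fc)\,e(\fc')$.
\end{lemma}

\begin{proof}
For each $N$, the ring $R''/\fc''^N$ is a quotient of $(R/\fc^N)\otimes_\kappa(R'/\fc'^N)$. Choose $\kappa$-bases of the two factors adapted to their adic filtrations. The kernel is spanned by the products of basis vectors whose orders add up to at least $N$. Hence the Hilbert series $\sum_i\dim_\kappa(\fc''^i/\fc''^{i+1})\,x^i$ is the product of the corresponding series for $\fc$ and $\fc'$. The leading terms of those two series at $x=1$ are $e(\fc)(1-x)^{-d}$ and $e(\fc')(1-x)^{-d'}$. So $R''$ has dimension $d+d'$, and the multiplicity is as claimed.
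\end{proof}

\begin{proof}[Proof of Theorem \ref{TS}]
Let $t=\alpha/\beta$, $\fc=I^\beta+J^\alpha$ and $\fc'=I'^\beta+J'^\alpha$. The ideal $I''^\beta$ is integral over $I^\beta R''+I'^\beta R''$, and similarly for $J''^\alpha$. Therefore $I''^\beta+J''^\alpha$ and $\fc R''+\fc'R''$ have the same integral closure. Lemma \ref{product} gives
\[
e(I''+J''^t)=e(I+J^t)\,e(I'+J'^t).
\]
By Theorem \ref{formula} and continuity, $\Phi_{I'',J''}=\Phi_{I,J}\Phi_{I',J'}$. In particular $P_\rho''^{\,\pm}=P_\rho^\pm P_\rho'^{\,\pm}$, and \eqref{jump} yields
\[
H_\rho''=\frac{P_\rho^-P_\rho'^{\,-}-P_\rho^+P_\rho'^{\,+}}{x-\rho}=H_\rho\,P_\rho'^{\,-}+P_\rho^+\,H_\rho' .
\]
Comparing the coefficients of $x^{d+d'-k}$ gives \eqref{convolution}.
\end{proof}

\subsection{Proof of Theorem \ref{converse}}

\begin{proof}[Proof of Theorem \ref{converse}]
Theorem \ref{intro} shows that (1) implies (2). Taking $g=f$ and $g=f'$ shows that (2) implies (3).

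Suppose that (1) fails, and let $k$ be the largest index with $\nu^k(f)\ne\nu^k(f')$. We show that
\[
D=\mu^{(2k-1)}(f\oplus f)-2\mu^{(2k-1)}(f\oplus f')+\mu^{(2k-1)}(f'\oplus f')
\]
is positive, so that (3) fails.

Let $\delta h_i$ and $\delta\lambda_i^\pm$ be the differences between the invariants of $f$ and those of $f'$, and put $\eta=\delta h_k$. By the choice of $k$ and \eqref{lambda}, both $\delta h_i$ and $\delta\lambda_i^\pm$ vanish for $i>k$, and
\[
\delta\lambda_k^-(\rho)=\sum_{r<\rho}r\,\eta(r), \qquad \delta\lambda_k^+(\rho)=\sum_{r\le\rho}r\,\eta(r).
\]
The number $\mu^{(2k-1)}$ is the height of $\nu^{2k}$, and \eqref{convolution} is bilinear in the invariants of the two summands. Count the middle term of $D$ once as $f\oplus f'$ and once as $f'\oplus f$. Then
\[
D=\sum_\rho\ \sum_{i+j=2k}\Big(\delta h_i(\rho)\,\delta\lambda_j^-(\rho)+\delta\lambda_i^+(\rho)\,\delta h_j(\rho)\Big).
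\]
Only $i=j=k$ contributes, and so
\[
D=\sum_{\rho,\,r}\eta(\rho)\,\eta(r)\min(\rho,r)=\int_0^\infty\Big(\sum_{\rho>t}\eta(\rho)\Big)^2dt.
\]
The function $\eta$ is nonzero and has finite support in $(0,\infty)$. The integrand is therefore positive just to the left of the largest point of that support, and $D>0$.
\end{proof}

\section{Realizable sequences of polygons}

\subsection{Proof of Theorem \ref{realize}}

The construction uses the standard monotone coupling of two measures on the line.

\begin{lemma}\label{decompose}
Suppose that the nonzero polygons $\cN_1,\ldots,\cN_d$ satisfy \eqref{interlace}. Then there are positive rational numbers $c(a)$, indexed by finitely many tuples $a=(a_1\le\cdots\le a_d)$ of positive rational numbers, such that
\[
h_k(\rho)=\sum_{a\,:\,a_k=\rho}c(a)\,a_1\cdots a_{k-1} \qquad\text{for all $k$ and $\rho$}.
\]
\end{lemma}

\begin{proof}
Fix $k<d$, and let $S$ be the common value of the two sides of \eqref{interlace} for large $t$. Divide $[0,S)$ into consecutive half-open intervals $A_\rho$ of lengths $\rho\,h_k(\rho)$, in increasing order of $\rho$. Divide it a second time, in the same way, into intervals $B_r$ of lengths $h_{k+1}(r)$. Let $\pi_k(\rho,r)$ be the length of $A_\rho\cap B_r$. Then
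\begin{equation}\label{marginals}
\sum_r\pi_k(\rho,r)=\rho\,h_k(\rho), \qquad \sum_\rho\pi_k(\rho,r)=h_{k+1}(r).
\end{equation}
If $r<\rho$, then \eqref{interlace} with $t=r$ shows that $B_r$ ends no later than $A_\rho$ begins. So $\pi_k(\rho,r)=0$ in that case.

For each tuple $a$ in which every $a_i$ is an inclination of $\cN_i$, put
\[
c(a)=h_1(a_1)\prod_{i=1}^{d-1}\frac{\pi_i(a_i,a_{i+1})}{a_i\,h_i(a_i)} .
\]
This number vanishes unless $a$ is nondecreasing. Fix $a_k=\rho$ and sum $c(a)\,a_1\cdots a_{k-1}$ over the other entries. By the first identity in \eqref{marginals}, summing over $a_d,a_{d-1},\ldots,a_{k+1}$ in turn removes the factors with $i\ge k$. What remains is
\[
h_1(a_1)\prod_{i=1}^{k-1}\frac{\pi_i(a_i,a_{i+1})}{h_i(a_i)} .
\]
By the second identity, summing this over $a_1,\ldots,a_{k-1}$ in turn leaves $h_k(\rho)$. Finally, discard the tuples with $c(a)=0$.
\end{proof}

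\begin{proof}[Proof of Theorem \ref{realize}]
Condition \eqref{interlace} is unchanged when all the polygons are multiplied by the same positive integer.

\vspace{2mm}

\noindent 1. Suppose that $\cN_k=\cN_k(I,J)$ for all $k$, and fix $k<d$. For large $t$, the two sides of \eqref{interlace} are the height of $\cN_{k+1}$ and the length of $\cN_k$. Both are equal to $e(I^{[k]},J^{[d-k]})$.

The two sides are right-continuous step functions of $t$. So it is enough to prove the inequality when $t$ is rational and is not an inclination of $\cN_k$ or $\cN_{k+1}$. For such $t$, we compute $e\big(I^{[k-1]},J^{[d-k]},K_t\big)$ in two ways. By \eqref{support}, it is
\[
\sum_{\rho<t}\rho\,h_k(\rho)+t\sum_{\rho>t}h_k(\rho).
\]
By \eqref{intersection} with $J$ as the last entry, it is also
\[
\sum_E\big(K_t,I^{[k-1]},J^{[d-k-1]}\big)_E\;v_E(J).
\]
Split this sum according to the sign of $v_E(I)-t\,v_E(J)$, and apply Lemma \ref{local}. The divisors with negative sign contribute $\sum_{\rho<t}h_{k+1}(\rho)$. Those with positive sign contribute $t\sum_{\rho>t}h_k(\rho)$. The remaining terms are nonnegative. Comparing the two expressions gives \eqref{interlace}.

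\vspace{2mm}

\noindent 2. Conversely, assume \eqref{interlace}, and take the numbers $c(a)$ of Lemma \ref{decompose}. Choose a positive integer $N$ for which all $Nc(a)$ and all $Na_i$ are integers. For each $a$, take $Nc(a)$ copies of $\CC^d$, and let $X$ be the union of all these spaces inside their direct sum. The germ $(X,0)$ is reduced and equidimensional.

Let $I\subset\cO_{X,0}$ be generated by the monomials $z_i^{Na_i}$, and $J$ by the monomials $z_i^N$, where $z_1,\ldots,z_d$ runs through the coordinates of each copy and $a$ is the tuple attached to that copy. On each component of $X$ these ideals restrict to the pair of Example \ref{diagonal}. The polygons of Definition \ref{polygons} are sums over the components. Hence the edge of inclination $\rho$ of $\cN_k(I,J)$ has height
\[
\sum_{a\,:\,a_k=\rho}Nc(a)\cdot N^d\,a_1\cdots a_{k-1}=N^{d+1}h_k(\rho).
\]
Thus $\cN_k(I,J)=N^{d+1}\cN_k$ for every $k$.
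\end{proof}

\end{document}
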